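\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bx}{\bar x}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Law}{\operatorname{Law}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assum}[lemma]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Adaptive Schemes For SDEs With Step Rejection]{Adaptive Schemes For SDEs With Step Rejection: Invariant Measures and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adaptive solvers for SDEs commonly inspect the Brownian path before they accept a time-step. Their grids anticipate the noise, and the existing theory of numerical invariant measures does not apply to them. This paper determines when such solvers compute the correct long-time statistics, and to what order, for an arbitrary step-size controller.

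Convergence is governed by the weak local error conditioned on everything the controller has seen. For hypoelliptic equations on the torus this quantity bounds the error in law uniformly in time, and it yields necessary and sufficient order conditions. In the worst case over controllers, the order for the invariant measure is $0$ for Euler--Maruyama, $1/2$ for Milstein, and $1$ for Heun's method with additive noise. We construct methods of every order. The distance by which the controller looks ahead also matters. For chaotic equations and steps at most $h$, convergence survives a horizon equal to a small multiple of $\log(1/h)$, but a large multiple permits an error of order one.

Stability is studied for elliptic equations on $\R^m$ with dissipative, non-monotone drift of polynomial growth. After a simple localization, controlling the conditional local error to tolerance $\tau$ gives moment bounds and an $O(\tau)$ error in law for all time, whatever the rejection rule.
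\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the long-time behaviour of adaptive approximations to the It\^o equation
\begin{equation}\label{sde}
dx(t)=f(x(t))\,dt+g(x(t))\,dW(t),\qquad x(0)=X.
\end{equation}
The state has dimension $m$, the Brownian motion $W$ has dimension $d$, the coefficients are smooth and $X$ is deterministic. The equation will have a unique invariant measure $\pi$. We ask whether an adaptive solver finds $\pi$, and how accurately.

Lamba, Mattingly and Stuart \cite{LMS} showed that a simple error control makes the explicit Euler--Maruyama scheme geometrically ergodic for dissipative equations. They left open the convergence of the numerical invariant measure, which for fixed steps goes back to Talay \cite{Tal}; see also \cite{MST}. Long-time accuracy has since been established for several adaptive schemes \cite{Lem,FG,LLLH,WHL}. In all of these the step is \emph{previsible}: it is chosen before the corresponding Brownian increment is drawn.

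General-purpose solvers work differently. They draw the increment, take a trial step and estimate its error. If the estimate is too large they reject the step and refine the same Brownian path \cite{GL,RN,JFK}. Such solvers are used for equilibrium molecular simulation \cite{SS}. The accepted increments are no longer conditionally Gaussian, or even centred, so the usual local order conditions lose their meaning.

What is known about step rejection concerns finite time intervals. Gaines and Lyons \cite{GL} showed that Euler--Maruyama can converge to the wrong solution, and proved pathwise convergence for methods that include L\'evy areas. Foster and Jelin\v{c}i\v{c} \cite{FJ} removed the areas for dyadic controllers that never step over a sampled time. They also showed that stepping over such times can change the limit. Finite-time error representations for goal-oriented refinement appear in \cite{STZ,BBL}. We know of no earlier result on the invariant measure of a solver with step rejection.

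We give a long-time theory in which the controller is arbitrary. It has four parts.
\begin{itemize}
\item The weak local error, conditioned on the data available when a step is accepted, controls the error in law and the error of time averages uniformly in time (Theorem \ref{t1}).
\item The resulting order conditions are necessary as well as sufficient. The standard methods lose order, and methods of every order exist (Theorem \ref{t2}).
\item For chaotic equations there is a threshold, of logarithmic size, for how far ahead a controller may safely look (Theorem \ref{t3}).
\item Under the dissipativity condition of \cite{LMS}, the same error control confers stability and time-uniform accuracy on localized explicit methods (Theorem \ref{t4}).
\end{itemize}

Several ingredients are borrowed. Our telescoping sum is a conditional form of the argument of Talay and Tubaro \cite{TT}. Conditioning on the sampled Brownian data is the basis of Newton's efficient schemes \cite{New} and of \cite{FJ}. The high-order methods adapt the cubature of Lyons and Victoir \cite{LV} to the Brownian bridge. Theorem \ref{t3} uses the Lyapunov function of Baxendale and Stroock \cite{BS}, and its mechanism resembles the control of chaos \cite{OGY}.

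Section \ref{s2} defines the algorithms. Section \ref{s3} states the convergence results and Section \ref{s4} proves them. Sections \ref{s5} and \ref{s6} do the same for stability. Section \ref{s7} contains concluding remarks, and the Appendix collects standard estimates for the stochastic flow.

\section{Algorithm}\label{s2}

At each moment the algorithm holds a time $t_n$, a state $x_n$, and the values of $W$ at finitely many sampled times. Initially $t_0=0$ and $x_0=X$. Given a \emph{horizon} $H>0$, it may perform two operations.
\begin{itemize}
\item[(S)] Sample $W$ at a time in $(t_n,t_n+H]$.
\item[(A)] Accept a step to a time $t_{n+1}\in(t_n,t_n+H]$ that either has been sampled or lies beyond all sampled times. Then sample $W(t_{n+1})$, if necessary, and compute $x_{n+1}$. This computation may use fresh random numbers and finitely many further samples of $W$ inside the step.
\end{itemize}
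The \emph{controller} chooses the operations and their times. Its choices are arbitrary Borel functions of everything seen so far, including random numbers independent of $W$. Trial steps, error estimates and rejections are simply computations made between operations.

We require that almost surely every finite time is passed after finitely many operations, and that every integer is a grid point. A deterministic time $T$ that is almost surely a grid point is an \emph{output time}, and $\bx(T)$ denotes the numerical state there.

The controller is \emph{no-skip}, a term from \cite{FJ}, if at each acceptance $t_{n+1}$ has been sampled and no time in $(t_n,t_{n+1})$ has.

\subsection{Notation}

Put $\Delta_n=t_{n+1}-t_n$ and $\xi_n=\Delta_n^{-1/2}(W(t_{n+1})-W(t_n))$. Let $\cG_n$ be the information held at the moment the step $[t_n,t_{n+1}]$ is accepted. Thus $x_n$ and $t_{n+1}$ are $\cG_n$-measurable, and so is $x_{n+1}$ if it comes from a trial step. For an integer $j$, let $\cF_j$ be $\cG_n$ at the stopping index $n$ for which $t_n=j$.

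Write $P_t$ for the semigroup of \eqref{sde}, $\cL$ for its generator and $\Phi_{s,t}$ for its flow. The Stratonovich vector fields are the columns $V_i=g_i$ of $g$, together with $V_0=f-\frac12\sum_iDg_i\,g_i$. Repeated indices are summed over $1,\dots,d$.

For a word $w=(i_1,\dots,i_l)$ in the letters $0,\dots,d$, let $\|w\|$ be its length plus its number of zeros. Set $V_w=V_{i_1}\cdots V_{i_l}$ and $v_w=V_w\mathrm{Id}$. Let $S^w$ be the corresponding iterated Stratonovich integral, with $W^0(t)=t$. The size $\varpi(s,t)$ of the noise and the flow bound $\Lambda_{[a,b]}$ are defined in the Appendix.

Fix an integer $k\ge2$ and let
\[
d_k(\mu,\nu)=\sup\{|\mu(\psi)-\nu(\psi)|:\|\psi\|_{C^k}\le1\}.
\]
The central quantity is the \emph{conditional local error}
\begin{equation}\label{eta}
\eta_n=d_k\Bigl(\Law(x_{n+1}\mid\cG_n),\ \Law(\Phi_{t_n,t_{n+1}}(x_n)\mid\cG_n)\Bigr).
\end{equation}
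If nothing beyond $t_n$ has been sampled, this is the usual weak local error.

Constants $C,c,\lambda>0$ may change from line to line. They may depend on the equation, on $k$ and on the one-step method. They never depend on the controller, the horizon, the step size, the tolerance or the final time.

\begin{lemma}\label{cond}
Conditionally on $\cG_n$ the following hold.
\begin{itemize}
\item[(a)] The pair formed by $x_{n+1}$ and the increments of $W$ on $[t_n,t_{n+1}]$ is independent of the increments after $t_{n+1}$.
\item[(b)] If $s\ge t_n+H$ is $\cG_n$-measurable, the increments after $s$ form a Brownian motion independent of the path up to $s$.
\item[(c)] For a no-skip controller, $W$ is a Brownian bridge on $[t_n,t_{n+1}]$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that, given the data, $W$ consists of independent Brownian bridges between the sampled times, followed by an independent Brownian motion. This follows by induction on the number of operations. The next sampling time is a function of the data, so it is constant under the conditional law. Observing a bridge or a Brownian motion at a fixed time splits it into two independent pieces of the stated kinds. Independent random numbers change nothing.

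Each acceptance occurs at a stopping index, so the claim holds given $\cG_n$. Statements (a)--(c) follow from it and the rules (S) and (A).
\end{proof}

\section{Convergence Results}\label{s3}

To separate accuracy from stability we first work on a compact state space.

\begin{assum}\label{a1}
The coefficients are smooth and $2\pi$-periodic, and \eqref{sde} is posed on the torus. The Lie algebra generated by $V_1,\dots,V_d$ spans $\R^m$ at every point.
\end{assum}

The transition density is then smooth and positive, and $\pi$ has full support. Doeblin's argument, the smoothness of $P_1$ and Lemma \ref{flow} give
\begin{equation}\label{mix}
\|P_t\varphi-\pi(\varphi)\|_\infty\le Ce^{-\lambda t}\|\varphi\|_\infty,\qquad
\|P_t\varphi-\pi(\varphi)\|_{C^k}\le Ce^{-\lambda t}\|\varphi\|_{C^k}.
\end{equation}
We measure the long-time error of an algorithm by
\[
\cE_k=\limsup_{T\to\infty}d_k(\Law\bx(T),\pi),
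\]
with $T$ running over output times. The first theorem places no restriction on the method or on the controller.

\begin{theorem}\label{t1}
Let Assumption \ref{a1} hold, and put
\[
\tau_i=\sum_{n:\ i\le t_n<i+1}\eta_n,\qquad \tau=\sup_{i\ge0}\|\tau_i\|_{L^4}.
\]
Then for every output time $T$,
\[
d_k(\Law\bx(T),\Law x(T))\le Ce^{cH}\tau .
\]
In particular $\cE_k\le Ce^{cH}\tau$. Moreover, for $\|\varphi\|_{C^k}\le1$ and $J\ge2$,
\[
\Bigl\|\frac1J\sum_{l=1}^J\varphi(\bx(l))-\pi(\varphi)\Bigr\|_{L^2}\le C\Bigl(e^{cH}\tau+\sqrt{\frac{H+\log J}{J}}\,\Bigr).
\]
\end{theorem}

Thus an algorithm that keeps $\eta_n/\Delta_n$ below a tolerance has long-time error bounded by a multiple of that tolerance.

We now turn to order conditions. A \emph{one-step method} is a kernel $Q_h(y,\xi,\cdot)$, the law of $x_{n+1}$ when $x_n=y$, $\Delta_n=h\le1$ and $\xi_n=\xi$. Any randomness in it is drawn after acceptance. Let $R_h(y,\xi,\cdot)$ be the law of $\Phi_{0,h}(y)$ given $W(h)=\sqrt h\,\xi$. The method has \emph{conditional order} $\gamma\ge0$ if, for some $k$,
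\begin{equation}\label{ord}
|(Q_h-R_h)\psi(y,\xi)|\le C\|\psi\|_{C^k}\,h^{1+\gamma}(1+|\xi|)^c .
\end{equation}
The conditional order is \emph{exact} if in addition, for some smooth $\psi$,
\begin{equation}\label{lead}
(Q_h-R_h)\psi(y,\xi)=h^{1+\gamma}b(y,\xi)+O\bigl(h^{3/2+\gamma}(1+|\xi|)^c\bigr),
\end{equation}
where $b\not\equiv0$ is a polynomial in $\xi$ with coefficients continuous in $y$. When $\gamma=0$ we also require that $b$ depend on $\xi$. This is automatic for a method whose ordinary weak local error is $o(h)$.

Taylor and Runge--Kutta methods have expansions in powers of $\sqrt h$, so \eqref{lead} simply identifies the first term that does not vanish. The classical order conditions concern only the averages of these terms over $\xi$.

\begin{theorem}\label{t2}
Let Assumption \ref{a1} hold.
\begin{itemize}
\item[(a)] If a method has conditional order $\gamma>0$, then under every no-skip controller with steps at most $h$ we have $\tau\le Ch^\gamma$. Hence $\cE_k\le Ce^{cH}h^\gamma$.
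\item[(b)] If the conditional order $\gamma\ge0$ is exact, then for all small $h$ with $1/h\in\mathbb N$ there is a no-skip controller with horizon $h$, using only the steps $h$ and $h/2$, for which $\cE_k\ge ch^\gamma$.
\item[(c)] For every $\gamma\in\{\frac12,1,\frac32,\dots\}$ there is an explicit method of conditional order $\gamma$, with $k=2\gamma+2$. Each step uses $\xi_n$ and one random variable taking finitely many values.
\end{itemize}
\end{theorem}

So the order for the invariant measure that survives every no-skip controller of bounded horizon is precisely the conditional order. The table lists it for familiar methods. Each entry is exact whenever the displayed $b$ is not identically zero.

\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|c|c|l}
method & noise & fixed steps & $\gamma$ & $b(y,\xi)$\\ \hline
Euler--Maruyama & general & 1 & 0 & $-\frac12(\xi^i\xi^j-\delta_{ij})\,v_{ij}\cdot\nabla\psi$\\
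Euler--Maruyama & additive & 1 & $\frac12$ & $-\frac12(Df\,g\xi)\cdot\nabla\psi$\\
Milstein, no areas & general & 1 & $\frac12$ & $-\frac16\xi^i\xi^j\xi^l\,v_{ijl}\cdot\nabla\psi+$ terms linear in $\xi$\\
Wong--Zakai & general & 1 & $\frac12$ & $-\frac1{12}\xi^i[V_j,[V_j,V_i]]\cdot\nabla\psi$\\
Heun & additive & 2 & 1 & $\frac1{12}(\xi^i\xi^j-\delta_{ij})D^2f(g_i,g_j)\cdot\nabla\psi$
\end{tabular}
\end{center}

Here Wong--Zakai means the exact solution of the ODE driven by the chord of $W$.

Natural controllers already show the loss of order. Apply Heun's method to $dx=-\nabla U\,dt+dW$, and halve a step of length $h$ once whenever $|\xi|>a$, where $a>0$. Put $\psi=\operatorname{tr}D^2U$ and $\kappa=\E[(\xi^1)^2-1;\,|\xi|>a]>0$. Every limit point $\mu$ of the averaged laws at the multiples of $h$ satisfies
\begin{equation}\label{heun}
\mu(\cL\psi)-\pi(\cL\psi)=-\frac{\kappa h}{16}\,\pi(|\nabla\psi|^2)+o(h).
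\end{equation}
Unless $U$ is constant, rejection has turned a second-order sampler into a first-order one.

Theorem \ref{t1} also covers controllers that step over sampled times, as in \cite{RN,SS}.

\begin{corollary}\label{skip}
Let Assumption \ref{a1} hold and let $V_1,\dots,V_d$ commute, as they do for additive noise. For the Heun and Milstein methods, under any controller with steps at most $h$, we have $\cE_k\le Ce^{cH}h^{1/2}$.
\end{corollary}

By Theorem \ref{t2}(a), convergence persists when $H$ grows like a small multiple of $\log(1/h)$. The next result shows that the logarithm cannot be improved. Call the equation \emph{chaotic} if, for some $t_*>0$,
\begin{equation}\label{chaos}
\inf_{y,\ |v|=1}\E\log|D\Phi_{0,t_*}(y)v|>0 .
\end{equation}
When the process of tangent directions is uniquely ergodic, this says that the top Lyapunov exponent is positive.

\begin{theorem}\label{t3}
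Let Assumption \ref{a1} and \eqref{chaos} hold, and suppose that $V_1,\dots,V_d$ do not all commute. Let $x_{n+1}=\Psi(x_n,\Delta_n,\xi_n)$ be any method, with $\Psi$ continuous, that converges in probability on uniform grids, uniformly in the initial point. Then there is $K$ with the following property. For all small $h$ with $1/h\in\mathbb N$ and all $H\ge K\log(1/h)$, some no-skip controller with steps at most $h$ and horizon $H$ has $\cE_k\ge c$.
\end{theorem}

An example on the two-dimensional torus is the flow of \cite{BR}. It has $V_0=0$ and the four noise fields $(\sin y_2,0)$, $(\cos y_2,0)$, $(0,\sin y_1)$, $(0,\cos y_1)$. A tangent vector obeys $dv_1=v_2\,dB$ and $dv_2=v_1\,dB'$, with $B,B'$ independent Brownian motions. Its angle $\vartheta$ is a non-degenerate diffusion, and It\^o's formula gives
\[
\E\log|v(t)|=\frac12\int_0^t\E\cos^2 2\vartheta(s)\,ds
\]
when $|v(0)|=1$. By compactness, \eqref{chaos} holds.

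\section{Proof of Convergence Results}\label{s4}

The first lemma compares the numerical solution with the exact flow, one step at a time. It holds on $\R^m$ whenever the $V_i$ and all their derivatives are bounded.

\begin{lemma}\label{hyb}
Let $j$ be an integer, $T>j$ an output time and $\varphi\in C^k_b$. Put $u_n(y)=\E[\varphi(\Phi_{t_{n+1},T}(y))\mid\cG_n]$. Then
\[
\bigl|\E[\varphi(\bx(T))-\varphi(\Phi_{j,T}(\bx(j)))\mid\cF_j]\bigr|
\le\E\Bigl[\sum_{n:\ j\le t_n<T}\eta_n\|u_n\|_{C^k}\Bigm|\cF_j\Bigr].
\]
\end{lemma}

\begin{proof}
Let $M_n=\varphi(\Phi_{t_n,T}(x_n))$. On the event $\{j\le t_n<T\}\in\cG_n$, the flow property and Lemma \ref{cond}(a) give
\[
\E[M_{n+1}-M_n\mid\cG_n]=\E\bigl[u_n(x_{n+1})-u_n(\Phi_{t_n,t_{n+1}}(x_n))\bigm|\cG_n\bigr].
\]
The function $u_n$ is $\cG_n$-measurable, and it lies in $C^k_b$ by Lemma \ref{flow}. By \eqref{eta} the right-hand side is at most $\eta_n\|u_n\|_{C^k}$ in modulus. Sum over $n<L$ and condition on $\cF_j$. The sum telescopes and the $M_n$ are bounded, so we may let $L\to\infty$.
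\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Subtracting a constant, assume $\pi(\varphi)=0$ and $\|\varphi\|_{C^k}\le2$. Consider a step with $i\le t_n<i+1$ and $t_n<T$, and put $s=\min(T,i+1+H)$. Lemma \ref{cond}(b) gives
\[
u_n=\E[(P_{T-s}\varphi)\circ\Phi_{t_{n+1},s}\mid\cG_n].
\]
With $\Lambda_i=\Lambda_{[i,i+1+H]}$, it follows from \eqref{mix} that
\[
\|u_n\|_{C^k}\le Ce^{-\lambda(T-s)}\,\E[\Lambda_i\mid\cG_n].
\]
Insert this in Lemma \ref{hyb}. Since $\eta_n$ and $t_n$ are $\cG_n$-measurable, the inner conditioning may be removed. H\"older's inequality and Lemma \ref{flow} then give
\begin{equation}\label{key}
\begin{split}
\bigl\|\E[\varphi(\bx(T))-\varphi(\Phi_{j,T}(\bx(j)))\mid\cF_j]\bigr\|_{L^2}
&\le C\sum_{j\le i<T}e^{-\lambda(T-i-1-H)^+}\|\Lambda_i\tau_i\|_{L^2}\\
&\le Ce^{cH}\tau .
\end{split}
\end{equation}
The case $j=0$ is the first assertion.

For the time average let $K=\lceil H+\lambda^{-1}\log J\rceil$. We may assume $K\le J$, since otherwise the bound is trivial. For $l\ge K$, \eqref{key}, Lemma \ref{cond}(b) and \eqref{mix} give
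\[
\bigl\|\E[\varphi(\bx(l))\mid\cF_{l-K}]\bigr\|_{L^2}\le C(e^{cH}\tau+1/J).
\]
The variables $\varphi(\bx(l))-\E[\varphi(\bx(l))\mid\cF_{l-K}]$ are bounded, and they are orthogonal when their indices differ by at least $K$. Their sum therefore has $L^2$ norm at most $C\sqrt{JK}$. The terms with $l<K$ contribute at most $CK\le C\sqrt{JK}$. Divide by $J$.
\end{proof}

The next estimate holds for every random grid, however it is chosen. Write $\varpi_n=\varpi(t_n,t_{n+1})$.

\begin{lemma}\label{dyad}
Let $\gamma>0$ and $a\ge0$. For any random partition of a unit interval with steps at most $h$,
\[
\Bigl\|\sum_n\Delta_n^{1+\gamma}\bigl(1+\Delta_n^{-1/2}\varpi_n\bigr)^a\Bigr\|_{L^4}\le C_{\gamma,a}h^\gamma .
\]
\end{lemma}

\begin{proof}
Take the interval to be $[0,1]$, and consider the steps with $2^{-r-1}<\Delta_n\le2^{-r}$. At most two of them start in $[j2^{-r},(j+1)2^{-r})$, and these end by $(j+2)2^{-r}$. The total contribution of such steps is therefore at most
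\[
C2^{-r(1+\gamma)}\sum_{j<2^r}\bigl(1+2^{r/2}\varpi(j2^{-r},(j+2)2^{-r})\bigr)^a .
\]
By (F2) of the Appendix this has $L^4$ norm at most $C2^{-r\gamma}$. Sum over the $r$ with $2^{-r-1}<h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(a) By Lemma \ref{cond}(c) and \eqref{ord}, $\eta_n\le C\Delta_n^{1+\gamma}(1+|\xi_n|)^c$. Since $|\xi_n|\le C\Delta_n^{-1/2}\varpi_n$, Lemma \ref{dyad} and Theorem \ref{t1} apply.

\smallskip
(b) Take $\psi$ and $b$ from \eqref{lead}, and let $\alpha(y,\xi)\in\{0,1\}$ be measurable. At time $jh$ and state $y$, the controller samples the normalized increment $\xi$ over $[jh,(j+1)h]$. If $\alpha(y,\xi)=0$ it accepts the step. Otherwise it samples the midpoint and accepts the two halves. Their normalized increments $\xi',\xi''$ satisfy $\xi=(\xi'+\xi'')/\sqrt2$.

Let $Q',R'$ and $Q'',R''$ be the kernels for the two halves. Then
\[
(Q'Q''-R'R'')\psi=Q'(Q''-R'')\psi+(Q'-R')\psi+(Q'-R')(R''\psi-\psi).
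\]
By (F4), Lemma \ref{flow} and dominated convergence, $\E\|R''\psi-\psi\|_{C^k}\to0$ as $h\to0$. Also $Q'(y,\xi',\cdot)$ concentrates at $y$, as one sees by testing \eqref{ord} with $z\mapsto\sum_i(1-\cos(z_i-y_i))$. Hence the display equals
\[
(h/2)^{1+\gamma}\bigl(b(y,\xi')+b(y,\xi'')\bigr)+o(h^{1+\gamma})
\]
in $L^1$, uniformly in $y$. Define
\[
\cT b(y,\xi)=2^{-1-\gamma}\E[b(y,\xi')+b(y,\xi'')\mid\xi],\qquad
\beta(y)=\E[(1-\alpha)b+\alpha\cT b].
\]
We have shown that, uniformly in $y$,
\begin{equation}\label{block}
\E[\psi(\bx((j+1)h))\mid\bx(jh)=y]-P_h\psi(y)=h^{1+\gamma}(\beta(y)+o(1)).
\end{equation}

Let $\varphi_h=(P_h\psi-\psi)/h$. It has $\pi$-mean zero and is bounded in $C^k$ uniformly in $h$. Let $\mu$ be a weak limit point of $J^{-1}\sum_{j<J}\Law\bx(jh)$ as $J\to\infty$. Then $d_k(\mu,\pi)\le\cE_k$. If $\beta$ is continuous, averaging \eqref{block} over $j$ gives
\begin{equation}\label{bias}
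\mu(\varphi_h)=-h^\gamma(\mu(\beta)+o(1)).
\end{equation}

Choose for $\alpha$ the indicator of $\{\cT b>b\}$ or that of $\{\cT b<b\}$. The corresponding functions $\beta_+=\E\max(b,\cT b)$ and $\beta_-=\E\min(b,\cT b)$ are continuous. Suppose that both controllers had $\cE_k=o(h^\gamma)$ along a sequence $h\to0$. Then $\mu\to\pi$ weakly for both, and \eqref{bias} gives $\pi(\beta_\pm)=0$. Subtracting,
\[
\int\E|b(y,\xi)-\cT b(y,\xi)|\,\pi(dy)=0 .
\]
Since $\pi$ has full support, $b\equiv\cT b$. But $\cT$ multiplies a Hermite polynomial of total degree $l$ by $2^{-\gamma-l/2}$. So $b\equiv0$ if $\gamma>0$, and $b$ is independent of $\xi$ if $\gamma=0$. Either conclusion contradicts exactness.

\smallskip
(c) Put $\ell=2\gamma+1$, and let $B$ be a standard Brownian bridge on $[0,1]$ with its Stratonovich lift. The iterated integrals of $(t,B(t))$ of length at most $\ell$ form an integrable random vector. By Tchakaloff's theorem \cite{BT}, the mean of such a vector is a convex combination of finitely many of its values, taken from any set of full measure. Hence there is a random geometric rough path $\hat B$, with finitely many values, whose iterated integrals of length at most $\ell$ have the same means.

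Let $S^w(\xi,B)$ be the iterated integrals over $[0,1]$ of $(t,\xi t+B(t))$. This path is a linear image of $(t,B(t))$. Therefore $\E S^w(\xi,\hat B)=\E S^w(\xi,B)$ for every $\xi$ and all $\|w\|\le\ell$. Define the method by
\begin{equation}\label{cub}
x_{n+1}=\sum_{\|w\|\le\ell}\Delta_n^{\|w\|/2}\,S^w(\xi_n,\hat B_n)\,v_w(x_n),
\end{equation}
where the $\hat B_n$ are independent copies of $\hat B$ and the empty word contributes $x_n$.

Apply (F3) to the rescaled rough path $\xi t+\hat B$, once with the identity and once with $\psi$. Apply it also to the rescaled $\xi t+B$, and use (F2). This shows that $Q_h\psi(y,\xi)$ and $R_h\psi(y,\xi)$ both equal
\[
\sum_{\|w\|\le\ell}h^{\|w\|/2}\,\E S^w(\xi,B)\,V_w\psi(y)
+O\bigl(\|\psi\|_{C^{\ell+1}}h^{(\ell+1)/2}(1+|\xi|)^{\ell+1}\bigr).
\]
This is \eqref{ord}.
\end{proof}

To verify the table, write $\Phi=\Phi_{0,h}(y)$. For a deterministic method $\Psi$,
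\[
(Q_h-R_h)\psi=\nabla\psi(\Psi)\cdot(\Psi-\E[\Phi\mid\xi])+O\bigl(\|\psi\|_{C^2}\E[|\Psi-\Phi|^2\mid\xi]\bigr).
\]
Up to polynomial factors in $\xi$, the last expectation is $O(h^2)$ for the methods listed and $O(h^3)$ for additive noise. Now expand $\Phi$ by (F3). Given $W(h)=z$, direct calculation with the Brownian bridge yields
\begin{gather*}
\E S^{ij}=\tfrac12z^iz^j,\qquad \E S^{0i}=\E S^{i0}=\tfrac h2z^i,\qquad
\E\int_0^hW^iW^j\,dt=\tfrac h3z^iz^j+\tfrac{h^2}6\delta_{ij},\\
\E S^{ijl}=\tfrac16z^iz^jz^l+\tfrac h{12}(\delta_{ij}z^l-2\delta_{il}z^j+\delta_{jl}z^i).
\end{gather*}
Comparison with the Taylor expansion of each method gives the stated $b$.

In the example \eqref{heun} we have $\gamma=1$, $\E b=0$ and $\cT b=b/4$. Hence $\beta=-\frac34\E[\alpha b]=\frac\kappa{16}|\nabla\psi|^2$. Moreover $\|\varphi_h-\cL\psi\|_{C^k}=O(h)$, and $d_k(\mu,\pi)=O(h)$ by part (a). So \eqref{bias} gives \eqref{heun}.

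\begin{proof}[Proof of Corollary \ref{skip}]
When the noise fields commute, the L\'evy areas drop out of (F3) with $\ell=2$. Hence $|x_{n+1}-\Phi_{t_n,t_{n+1}}(x_n)|\le C\varpi_n^3$, and $\eta_n\le C\E[\varpi_n^3\mid\cG_n]$. The dual form of Doob's maximal inequality states that $\|\sum_n\E[a_n\mid\cG_n]\|_{L^4}\le4\|\sum_na_n\|_{L^4}$ for $a_n\ge0$. Lemma \ref{dyad} with $\gamma=\frac12$ and $a=3$ now gives $\tau\le Ch^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
One step creates a small error, the flow amplifies it, and the controller selects between the two outcomes.

\smallskip
\emph{The error in one step.} Choose an open set $\mathcal U$ on which $\sum_{i<j}|[V_i,V_j]|^2$ is bounded below, and let $z\in\mathcal U$. By (F3), $\Phi_{0,h}(z)$ is a function of $W(h)$ plus
\[
\sum_{i<j}[V_i,V_j](z)A^{ij}+O(\varpi(0,h)^3),\qquad A^{ij}=\tfrac12(S^{ij}-S^{ji}).
\]
The areas are mutually orthogonal and have conditional mean zero given $W(h)$. The joint law of $(A/h,W(h)/\sqrt h)$ does not depend on $h$.

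Take two copies of $\Phi_{0,h}(z)$ that are conditionally independent given $W(h)$. By the Paley--Zygmund inequality there is $c_1>0$ such that, for small $h$, they are at distance at least $2c_1h$ with probability at least $2c_1$. On that event one of them is at distance at least $c_1h$ from $\Psi(z,h,\xi)$. Hence
\begin{equation}\label{seed}
\PP\bigl(\dist(\Psi(z,h,\xi),\Phi_{0,h}(z))\ge c_1h\bigr)\ge c_1\qquad(z\in\mathcal U).
\end{equation}

\emph{Amplification.} Write $\Phi=\Phi_{0,t_*}$ and $\Lambda=\Lambda_{[0,t_*]}$. For $|v|=1$ we have $\Lambda^{-1}\le|D\Phi(y)v|\le\Lambda$. Thus, for $0<p\le1$,
\[
\E|D\Phi(y)v|^{-p}\le1-p\,\E\log|D\Phi(y)v|+Cp^2 .
\]
By \eqref{chaos} we can fix $p$ so that the right-hand side is less than $1$, uniformly in $y$ and $v$.

The ratio $\dist(\Phi(y),\Phi(y'))/\dist(y,y')$ is always at least $\Lambda^{-1}$. As $\dist(y,y')\to0$ it is uniformly approximated by $|D\Phi(y)v|$, where $v$ is the direction from $y$ to $y'$. Use dominated convergence for nearby pairs and the lower bound $\Lambda^{-1}$ for all other pairs. This gives $\varrho<1$ such that
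\[
\E\dist(\Phi(y),\Phi(y'))^{-p}\le\varrho\dist(y,y')^{-p}+C\qquad(y\ne y').
\]
Iterating, with one more factor $\E\Lambda^p$ for the last incomplete period,
\[
\E\dist(\Phi_{0,t}(y),\Phi_{0,t}(y'))^{-p}\le C\bigl(e^{-ct}\dist(y,y')^{-p}+1\bigr).
\]

Let $S=\lceil K_1\log(1/h)\rceil$ with $K_1$ large, and put
\[
Z=\Phi_{h,S}(\Psi(z,h,\xi)),\qquad Z'=\Phi_{0,S}(z).
\]
By \eqref{seed} and Markov's inequality, $\E\dist(Z,Z')^2\ge c$ for $z\in\mathcal U$.

Let $\varphi$ range over the $2m$ functions $\frac12(1+\cos y_i)$ and $\frac12(1+\sin y_i)$. Put $F_\varphi(z)=\E(\varphi(Z)-\varphi(Z'))^2$, a continuous function with values in $[0,1]$. Then $\sum_\varphi F_\varphi\ge c$ on $\mathcal U$. So one of these $\varphi$ has $\pi(F_\varphi)\ge2c_2$, with $c_2>0$ independent of $h$. By \eqref{mix} there is an integer $S_0$, also independent of $h$, such that $P_{S_0}F_\varphi\ge c_2$ everywhere.

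\smallskip
\emph{Selection.} Let $h'$ divide $h$. The controller repeats the following on consecutive blocks of length $S_0+S$. It takes steps $h'$ for time $S_0$ and arrives at a state $z$. Relabel this time as $0$. It then samples $W$ at $h,h+h',\dots,S$ and computes the trial end value $\tilde Z$ on this grid. With probability $\varphi(\tilde Z)$ it accepts all these steps. Otherwise it samples the multiples of $h'$ in $(0,h)$ and uses steps $h'$ throughout. This controller is no-skip, and horizon $S$ suffices.

As $h'\to0$, the two possible end values converge in probability to $Z$ and $Z'$, uniformly in $z$. The mean of $\varphi$ at the end of the block, given $z$, therefore converges uniformly to
\begin{align*}
\E\bigl[\varphi(Z)^2+(1-\varphi(Z))\varphi(Z')\bigr]
&=\E\varphi(Z')+\tfrac12F_\varphi(z)+\tfrac12\E[\varphi(Z)^2-\varphi(Z')^2]\\
&=\pi(\varphi)+\tfrac12F_\varphi(z)+O(e^{-\lambda S}),
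\end{align*}
where the last line uses \eqref{mix}. Now average over $z$, whose law tends to that of the exact solution after time $S_0$. If $h$ is small and $h'$ is then taken small enough, the mean of $\varphi$ exceeds $\pi(\varphi)+c_2/4$ at the end of every block, whatever the state at its start. Hence $\cE_k\ge c$.
\end{proof}

\section{Stability Results}\label{s5}

We now work on $\R^m$, where explicit fixed-step methods need not be ergodic \cite{MSH}. Write $\la x\ra=(1+|x|^2)^{1/2}$.

\begin{assum}\label{a2}
The functions $f$ and $g$ are smooth, and they and their derivatives grow at most polynomially. The matrix $g$ is bounded and $gg^\top$ is uniformly positive definite. For some $\alpha_0,\beta_0>0$,
\[
f(x)\cdot x\le\alpha_0-\beta_0|x|^2\qquad\text{for all }x\in\R^m .
\]
\end{assum}

The dissipativity condition is that of \cite{LMS}. We ask for more regularity than they do, but impose no one-sided Lipschitz condition.

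The bounds on the flow used in Section \ref{s4} are not available here, so we localize the algorithm. Choose $q\ge1$ such that the $V_i$ and their derivatives up to order $k+4$ are $O(\la x\ra^q)$. Fix $\theta\in(0,1]$ and a tolerance $\tau\le1$. Let $\zeta$ be a smooth function equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$.

Starting from $T_0=0$ and $Z_0=X$, divide time into windows $[T_j,T_{j+1}]$ of length
\[
H_j=\min\bigl\{\tau^\theta\la Z_j\ra^{-4q},\ \lfloor T_j\rfloor+1-T_j\bigr\}.
\]
On window $j$, run \emph{any} algorithm of Section \ref{s2} from the state $Z_j$, for the equation with vector fields $\zeta(\cdot-Z_j)V_i$. It must sample $W$ only inside the window and finish at $T_{j+1}$. If its result lies within distance $3$ of $Z_j$, call it $Z_{j+1}$. Otherwise put $Z_{j+1}=Z_j$.

Let $\mathcal H_j$ be the information at the start of window $j$. The only accuracy requirement is that the conditional local errors for the localized equation satisfy
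\begin{equation}\label{tol}
\E\Bigl[\Bigl(\sum_{n\text{ in window }j}\eta_n\Bigr)^2\Bigm|\mathcal H_j\Bigr]\le(\tau H_j)^2 .
\end{equation}
This holds, for instance, if every accepted step has $\eta_n\le\tau\Delta_n$. Write $\bx(l)$ for the state at the integer time $l$.

\begin{theorem}\label{t4}
Let Assumption \ref{a2} and \eqref{tol} hold, and let $a\ge2$. There are $\tau_0,r,\lambda,C>0$ such that the following hold for $\tau\le\tau_0$.
\begin{itemize}
\item[(a)] Almost surely $T_j\to\infty$, and $\sup_l\E\la\bx(l)\ra^a\le C\la X\ra^a$.
\item[(b)] If $|D^i\varphi|\le\la x\ra^a$ for $0\le i\le k+1$, then for all integers $l,J\ge1$,
\begin{align*}
|\E\varphi(\bx(l))-\E\varphi(x(l))|&\le C\tau\la X\ra^r,\\
|\E\varphi(\bx(l))-\pi(\varphi)|&\le C(\tau+e^{-\lambda l})\la X\ra^r,\\
\Bigl\|\frac1J\sum_{l=0}^{J-1}\varphi(\bx(l))-\pi(\varphi)\Bigr\|_{L^2}&\le C(\tau+J^{-1/2})\la X\ra^r .
\end{align*}
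\end{itemize}
\end{theorem}

The requirement \eqref{tol} can be met by an explicit method, at the cost associated with any desired order.

\begin{corollary}\label{cost}
Let $\gamma\in\{\frac12,1,\frac32,\dots\}$, $k=2\gamma+2$ and $\theta=\min(1,1/\gamma)$. In window $j$ use the method \eqref{cub}, and bisect each step until
\[
C_0\la Z_j\ra^{qk}\Delta_n^\gamma(1+|\xi_n|)^k\le\tau .
\]
If $C_0$ is large enough then \eqref{tol} holds, even if further bisections are made by any other rule. Without further bisections, and for small $\tau$, the expected number of steps per unit time is at most $C\tau^{-1/\gamma}\la X\ra^r$ for some $r$.
\end{corollary}

\section{Proof of Stability Results}\label{s6}

For $\cV=\la x\ra^b$ with $b\ge2$, Assumption \ref{a2} gives $\cL\cV\le-2c\cV+C$. Hence
\begin{equation}\label{lyap}
P_t\cV\le e^{-2ct}\cV+C\min(t,1).
\end{equation}
Constants in this section may depend on the exponents $a$ and $b$.

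\begin{lemma}\label{sch}
Let $\varphi$ be as in Theorem \ref{t4}(b), and put $u(t,\cdot)=P_t\varphi-\pi(\varphi)$. There is $r_0$ such that $|D^iu(t,x)|\le Ce^{-\lambda t}\la x\ra^{r_0}$ for all $t\ge0$ and $0\le i\le k$.
\end{lemma}

\begin{proof}
Ellipticity and \eqref{lyap} imply geometric ergodicity in the weighted norm \cite{MSH}, that is, $|u(t,x)|\le Ce^{-\lambda t}\la x\ra^a$. The function $u$ is a classical solution of $\partial_tu=\cL u$.

Near $x$, rescale space by $\rho=\la x\ra^{-q_1}$ and time by $\rho^2$. For large $q_1$ the rescaled operator is uniformly elliptic on the unit ball, with coefficients bounded in $C^{k+1}$ independently of $x$. The local Schauder estimates \cite[Chapter IV, \S10]{LSU} bound $\rho^i|D^iu(t,x)|$ by a constant times the supremum of $|u|$ on $[(t-\rho^2)^+,t]\times B(x,\rho)$. When $t\le\rho^2$ one must add the $C^{k+1}$ norm of $u(0,\cdot)$ on $B(x,\rho)$. Take $r_0=a+kq_1$.
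\end{proof}

The next lemma loses no power of $\la Z_j\ra$. This is why error control alone gives stability.

\begin{lemma}\label{win}
Let $b\ge2$ and $|D^i\psi|\le\la x\ra^b$ for $0\le i\le k$. Then
\[
\bigl|\E[\psi(Z_{j+1})\mid\mathcal H_j]-P_{H_j}\psi(Z_j)\bigr|\le C\tau H_j\la Z_j\ra^b .
\]
\end{lemma}

\begin{proof}
Condition on $\mathcal H_j$ and write $y=Z_j$, $H=H_j$. No time after $T_j$ has been sampled, so the window is driven by a fresh Brownian motion. Let $\tilde x$ and $x$ solve the localized and the original equation from $y$. Let $Y$ be the result of the algorithm on the window.

Rescale the window to unit length. This multiplies the localized drift by $H$ and the noise fields by $\sqrt H$. Since $\la y\ra^q\le H^{-1/4}$, all the rescaled fields have $C^{k+4}$ norm at most $CH^{1/4}$. By Lemma \ref{flow}, the flow bound $\Lambda$ over the window has $L^2$ norm at most $C$, uniformly in $y$ and $\tau$. In Lemma \ref{hyb}, applied to a test function $\chi$, we have $\|u_n\|_{C^k}\le\|\chi\|_{C^k}\E[\Lambda\mid\cG_n]$. The Cauchy--Schwarz inequality and \eqref{tol} give
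\begin{equation}\label{loc}
|\E\chi(Y)-\E\chi(\tilde x(H))|\le C\tau H\|\chi\|_{C^k}\qquad(\chi\in C^k_b).
\end{equation}

Let $\zeta_1$ be a smooth cut-off with values in $[0,1]$, equal to $1$ on $B(y,2)$ and to $0$ outside $B(y,3)$. The process $\tilde x$ never leaves the closure of $B(y,2)$. By the definition of $Z_{j+1}$,
\[
|\psi(Z_{j+1})-(\zeta_1\psi)(Y)|\le C\la y\ra^b(1-\zeta_1)(Y).
\]
Applying \eqref{loc} to $\zeta_1\psi$ and to $1-\zeta_1$, we obtain
\[
|\E\psi(Z_{j+1})-\E\psi(\tilde x(H))|\le C\tau H\la y\ra^b .
\]

Finally, $x$ and $\tilde x$ agree until $\tilde x$ leaves $B(y,1)$. By the Burkholder--Davis--Gundy inequality, this occurs within the window with probability at most $C_MH^{M/4}$, for every $M$. The Cauchy--Schwarz inequality and \eqref{lyap} give
\[
|\E\psi(\tilde x(H))-\E\psi(x(H))|\le C_MH^{M/8}\la y\ra^b .
\]
Since $H\le\tau^\theta$, the choice $M=8(1+1/\theta)$ completes the proof.
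\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Apply Lemma \ref{win} to a multiple of $\cV=\la x\ra^b$, and use \eqref{lyap}. For $\tau$ below a threshold depending on $b$,
\begin{equation}\label{drift}
\E[\cV(Z_{j+1})\mid\mathcal H_j]\le(e^{-2cH_j}+C\tau H_j)\cV(Z_j)+CH_j\le e^{-cH_j}\cV(Z_j)+CH_j .
\end{equation}
We need this only for $b=a$, $4q$, $r_0$ and $2r_0$, which fixes $\tau_0$.

Suppose that the integer time $l$ has been reached in the state $z$. Let $\E_l$ denote expectation given the information at that moment. Consider the subsequent windows, stopping the sequence if it reaches $l+1$. Their lengths sum to at most $1$, so summing \eqref{drift} gives
\begin{equation}\label{sum}
\sup_j\E_l\cV(Z_j)+\E_l\sum_jH_j\cV(Z_j)\le C\cV(z).
\end{equation}
The number of these windows is at most $1+\tau^{-\theta}\sum_jH_j\la Z_j\ra^{4q}$. It has finite mean by \eqref{sum}, so the time $l+1$ is reached almost surely.

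Now multiply \eqref{drift} by the $\mathcal H_j$-measurable factor $e^{c(T_{j+1}-l)}$, sum, and use Fatou's lemma. This gives $\E_l\cV(\bx(l+1))\le e^{-c}\cV(z)+C$. Iteration proves (a), and likewise bounds the moments of the other orders $b$ listed above.

For (b), fix $t\ge0$ and telescope $u(t+l+1-T_j,Z_j)$ over the windows in $[l,l+1]$. The test function $u(t+l+1-T_{j+1},\cdot)$ is $\mathcal H_j$-measurable, and $P_{H_j}$ maps it to $u(t+l+1-T_j,\cdot)$. Lemmas \ref{sch} and \ref{win}, together with \eqref{sum}, give
\begin{equation}\label{unit}
\bigl|\E_l\,u(t,\bx(l+1))-u(t+1,\bx(l))\bigr|\le C\tau e^{-\lambda t}\la\bx(l)\ra^{r_0}.
\end{equation}
The uniform integrability needed to telescope over a random number of windows comes from \eqref{sum} with $b=2r_0$.

Sum the expectations in \eqref{unit} over $l<L$, with $t=L-l-1$. This proves the first bound at time $L$. The second follows from it and Lemma \ref{sch}.

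For the third put $\psi=\sum_{t=0}^\infty u(t,\cdot)$, so that $|\psi|\le C\la x\ra^{r_0}$. Summing \eqref{unit} over integers $t$ gives
\[
\varphi(\bx(l))-\pi(\varphi)=\psi(\bx(l))-\E_l\psi(\bx(l+1))+O\bigl(\tau\la\bx(l)\ra^{r_0}\bigr).
\]
The sum of the right-hand side over $l<J$ consists of two boundary terms, a martingale whose increments are bounded in $L^2$, and a remainder of $L^2$ norm at most $CJ\tau\la X\ra^{r_0}$. Divide by $J$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cost}]
In window $j$ the localized fields have norm at most $M=C\la Z_j\ra^q$. Replace $(V_0,V_i,\Delta_n)$ by $(V_0/M^2,V_i/M,M^2\Delta_n)$. This changes neither the method nor the exact conditional law, and $M^2\Delta_n\le C$. The proof of Theorem \ref{t2}(c) therefore gives
\[
\eta_n\le C(M^2\Delta_n)^{1+\gamma}(1+|\xi_n|)^k .
\]
As $k=2(1+\gamma)$, the test enforces $\eta_n\le\tau\Delta_n$ when $C_0$ is large.

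The number of steps in the window is one more than the number of rejections. Let $\xi$ be a standard Gaussian vector. Counting all dyadic subintervals that fail the test, the conditional mean number of rejections is at most
\[
\sum_{i\ge0}2^i\,\PP\bigl(C_0\la Z_j\ra^{qk}(2^{-i}H_j)^\gamma(1+|\xi|)^k>\tau\bigm|\mathcal H_j\bigr)
\le CH_j\,\tau^{-1/\gamma}\la Z_j\ra^{qk/\gamma}.
\]
Sum over the windows in a unit interval and add their number. The claim follows from \eqref{sum} and the uniform moment bounds, since $\theta\le1/\gamma$.
\end{proof}

\section{Conclusions}\label{s7}

Step rejection is compatible with long-time accuracy of any order, provided two conditions are met. The method must be accurate conditionally on the information used to accept the step, and the controller must not look too far ahead. Theorems \ref{t2} and \ref{t3} show that neither condition can be dropped. For dissipative equations the first condition, after localization, also supplies stability.

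The orders found here are worst cases over controllers. A particular controller may do better, for instance if its symmetry cancels terms of $b$ that are odd in $\xi$. Formula \eqref{heun} shows that symmetry alone does not restore the classical order. We have not determined the best constant in the logarithmic threshold, or whether the localization of Section \ref{s5} can be avoided.

\appendix
\section{Estimates for the Stochastic Flow}

Let the $V_i$ and all their derivatives be bounded. Define $\varpi(s,t)$ to be $\sqrt{t-s}$ plus the homogeneous $\frac52$-variation norm on $[s,t]$ of the Stratonovich lift of $W$. We use the following standard facts from rough path theory \cite[Chapters 9--11, 13 and 17]{FV}. Each constant depends on only finitely many derivatives of the $V_i$; order $k+4$ suffices in (F4).

\begin{itemize}
\item[(F1)] Outside one null set, the maps $\Phi_{s,t}$ form a flow of smooth diffeomorphisms for all $s\le t$, and $\Phi_{s,t}$ is a Borel function of the increments of $W$ on $[s,t]$. The flow may therefore be evaluated at random times and points.

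\item[(F2)] The variable $\varpi(0,h)$ has the law of $\sqrt h\,\varpi(0,1)$, and all its moments are finite. We have $|S^w|\le C\varpi^{\|w\|}$. Adding a linear path with increment $z$ raises $\varpi$ to at most $C(\varpi+|z|)$. In particular,
\[
\E[\varpi(0,h)^a\mid W(h)=\sqrt h\,\xi]\le Ch^{a/2}(1+|\xi|)^a .
\]

\item[(F3)] For $\ell\ge2$ and any geometric rough path in place of $W$,
\[
\Bigl|\psi(\Phi_{s,t}(y))-\sum_{\|w\|\le\ell}S^w_{s,t}\,V_w\psi(y)\Bigr|\le C\|\psi\|_{C^{\ell+1}}\,\varpi(s,t)^{\ell+1}.
\]
The same bound, without the norm, holds for $\psi=\mathrm{Id}$. For $\varpi\le1$ this is the Euler estimate for rough differential equations, applied with the time path $t/\varpi$, the drift $\varpi V_0$, and $\psi$ adjoined as a coordinate. For $\varpi>1$ it follows from (F2) and the bound $|\Phi_{s,t}(y)-y|\le C\varpi^{5/2}$.

\item[(F4)] If $\varpi(s,t)\le1$, then $\|\Phi_{s,t}-\mathrm{Id}\|_{C^k}\le C\varpi(s,t)$, and $\Phi_{s,t}^{-1}$ has Lipschitz constant at most $C$.
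\end{itemize}

Let $\Lambda_{[a,b]}$ be the supremum, over $a\le s\le t\le b$, of three quantities: the Lipschitz constant of $\Phi_{s,t}$, that of its inverse, and the norm of the operator $\psi\mapsto\psi\circ\Phi_{s,t}$ on $C^k_b$. The next lemma is the Brownian case of the greedy partition argument of \cite{CLL}.

\begin{lemma}\label{flow}
For every $r\ge1$ there is $c$ such that $\|\Lambda_{[a,a+L]}\|_{L^r}\le e^{c(1+L)}$ for all $a,L\ge0$.
\end{lemma}

\begin{proof}
The quantity $\Lambda$ is submultiplicative over adjacent intervals, and its values on disjoint intervals are independent. It therefore suffices to treat $[0,1]$.

Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first time $t$ with $\varpi(\sigma_i,t)=1$. By (F4), $\Lambda_{[0,1]}\le C^{N+1}$, where $N$ is the largest $i$ with $\sigma_i\le1$. By the strong Markov property the gaps $\sigma_{i+1}-\sigma_i$ are independent, identically distributed and positive. Hence
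\[
\PP(N\ge n)\le e^s(\E e^{-s\sigma_1})^n\qquad(s>0).
\]
Since $\E e^{-s\sigma_1}\to0$ as $s\to\infty$, all exponential moments of $N$ are finite.
\end{proof}

\end{document}
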